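\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Black soliton in a nonlocal NLS equation]
{Stability of the black soliton \\ in a nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing nonlinear Schr\"odinger (NLS) equation on the line with a nonlocal, positive definite response. The equation has a unique black soliton. We prove that this soliton is orbitally stable if an explicit integral of its profile is negative, and orbitally unstable if the integral is positive. For the exponential response of thermal and nematic media, with or without a defocusing Kerr term, we show that the integral is negative. Hence the black soliton is orbitally stable at every degree of nonlocality, including the regime where its tails oscillate and the dispersion relation has a roton. We also exhibit positive definite responses for which the black soliton is unstable.
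\end{abstract}

\maketitle

\section{Introduction}

A black soliton is a stationary notch in a uniform light beam or Bose--Einstein condensate. The intensity vanishes at its center, where the phase jumps by $\pi$. If the medium responds locally, the governing model is the cubic NLS equation
\begin{equation}\label{local}
iu_t+u_{xx}+(1-|u|^2)u=0,
\end{equation}
and the black soliton is $\tanh(x/\sqrt2)$. Its orbital stability was proved in \cite{BGSS,GZ,GS}. For general local nonlinearities, stability is decided by the slope of the momentum as a function of the speed \cite{Bar,Chiron,DG}. Stability thresholds have also been found for a regularized NLS equation \cite{PP} and for quasilinear NLS equations \cite{LQ}. In all these models, the profile solves a second-order equation which is integrable by quadrature.

In many media the response at one point depends on the intensity nearby. This leads to the nonlocal NLS, or Gross--Pitaevskii, equation
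\begin{equation}\label{nls}
iu_t+u_{xx}+\left[W*(1-|u|^2)\right]u=0,\qquad u(t,x):\R\times\R\to\mathbb{C}.
\end{equation}
We assume throughout that the convolution is a Fourier multiplier whose symbol satisfies
\begin{equation}\label{H}
\widehat W\in L^\infty(\R)\ \text{ is even},\qquad \widehat W\geq0,\qquad
\widehat W\geq c>0\ \text{ near the origin}.
\end{equation}
The principal example is the exponential response combined with a Kerr term,
\begin{equation}\label{exp}
W=\kappa\,\delta_0+\frac{1-\kappa}{2\sigma}\,e^{-|x|/\sigma},\qquad
\widehat W(\xi)=\frac{1+\kappa\sigma^2\xi^2}{1+\sigma^2\xi^2},
\end{equation}
where $\kappa\geq0$ and $\sigma>0$ is the degree of nonlocality. The case $\kappa=0$ is the standard model of thermal and nematic media, and dark solitons in a thermal medium were observed in \cite{Dre}. If $2(1-\kappa)\sigma^2>1$, the phase speed $(\xi^2+2\widehat W)^{1/2}$ of linear waves attains its minimum at a nonzero wave number, the roton.

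Stability of nonlocal dark solitons has been studied in the weakly nonlocal approximation \cite{KB} and by numerical methods \cite{ATF,KT,dLDL}. On the rigorous side, de Laire and Mennuni \cite{dLM} constructed stable sets of traveling waves without zeros, under conditions on $W$ which exclude rotons. De Laire and L\'opez-Mart\'inez proved existence of traveling waves \cite{dLL} and of black solitons \cite{dLL2} for wide classes of kernels. To our knowledge, stability of the black soliton has remained open, even for the kernel (\ref{exp}) with $\kappa=0$. The obstacle is that the profile is not explicit and, in general, not monotone.

We work in the space $\cE=\{u\in H^1_{\rm loc}(\R):\ u'\in L^2,\ 1-|u|^2\in L^2\}$, whose elements are bounded and satisfy $|u(x)|\to1$ as $|x|\to\infty$. The energy is
\[
E(u)=\|u'\|^2+\tfrac12\|1-|u|^2\|_W^2,\qquad \|f\|_W^2:=(W*f,f),
\]
where $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R)$. Every $u_0\in\cE$ generates a global solution, see Lemma \ref{lem-cauchy}. The first theorem identifies the black soliton. Its existence part overlaps with \cite{dLL2} and is included because we need the minimizing property.

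\begin{theorem}\label{thm-exist}
Up to translations and constant phase factors, equation (\ref{nls}) has exactly one stationary solution $\varphi\in\cE$ with a single zero. It can be chosen real, odd, and positive on $(0,\infty)$. It minimizes $E$ over $\{u\in\cE:\ u(0)=0\}$, and every minimizer has modulus $|\varphi|$.
\end{theorem}

We set $a:=\varphi'(0)>0$. Since $\varphi(x)=ax+O(x^3)$, the integral
\begin{equation}\label{J}
J:=\int_\R\left[\frac{(1-\varphi^2)^2}{\varphi^2}-\frac1{a^2x^2}\right]dx
\end{equation}
converges. For equation (\ref{local}) one finds $J=-4/a=-4\sqrt2$.

Substituting $u=\varphi+U+iV$ into (\ref{nls}) and linearizing leads to the eigenvalue problem
\begin{equation}\label{spec}
L_-V=\lambda U,\qquad L_+U=-\lambda V,\qquad U,V\in H^2(\R),
\end{equation}
with
\[
L_-=-\partial_x^2-W*(1-\varphi^2),\qquad L_+U=L_-U+2\varphi\,W*(\varphi U).
\]
We call $\varphi$ \emph{spectrally stable} if (\ref{spec}) has no eigenvalue with $\Re\lambda>0$. Distances to $\varphi$ and to its orbit are measured by
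\[
d(u)=\|u'-\varphi'\|+\||u|^2-\varphi^2\|+|u(0)|,\qquad
d_*(u)=\inf_{s,\vartheta\in\R}d\big(e^{i\vartheta}u(\cdot+s)\big).
\]
We call $\varphi$ \emph{orbitally stable} if for every $\varepsilon>0$ there is $\delta>0$ such that $u_0\in\cE$ and $d_*(u_0)<\delta$ imply $d_*(u(t))<\varepsilon$ for all $t\in\R$. Otherwise it is \emph{orbitally unstable}. The second theorem reduces both questions to the sign of $J$.

\begin{theorem}\label{thm-crit}
Let $W$ be any kernel satisfying (\ref{H}).
\begin{itemize}
\item[(i)] If $J<0$, the black soliton is orbitally stable.
\item[(ii)] The black soliton is spectrally stable if and only if $J\leq0$.
\item[(iii)] If $J>0$, the black soliton is orbitally unstable.
\end{itemize}
\end{theorem}

\begin{remark}
Formally, $J$ is a constant multiple of the slope of the momentum at zero speed, so Theorem \ref{thm-crit} is a nonlocal version of Barashenkov's criterion \cite{Bar}. The proof uses neither a family of traveling waves nor a decay rate for $1-\varphi^2$. For this reason no smoothness of $\widehat W$ is required.
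\end{remark}

The third theorem, which is our main result, determines the sign of $J$ for the exponential response.

\begin{theorem}\label{thm-exp}
Let $W$ be given by (\ref{exp}).
\begin{itemize}
\item[(i)] For every $\sigma>0$ and every $\kappa\in[0,1]$ we have $J\leq-\frac4{9a}$, and the black soliton is orbitally stable.
\item[(ii)] For every $\sigma\in(0,1]$ there is $\kappa_0>1$ such that, for $\kappa\geq\kappa_0$, we have $J>0$, and the black soliton is spectrally and orbitally unstable.
\end{itemize}
\end{theorem}

\begin{remark}
In case (ii) we have $\widehat W\geq1$, so the background is linearly stable and has no roton. The absence of rotons is therefore neither necessary nor sufficient for stability of the black soliton.
\end{remark}

The plan is the following. Section \ref{sec-2} treats the Cauchy problem and proves Theorem \ref{thm-exist}. Part (i) of Theorem \ref{thm-crit} is proved in Section \ref{sec-3}, and parts (ii) and (iii) in Section \ref{sec-4}. Section \ref{sec-5} contains the proof of Theorem \ref{thm-exp}. Some open questions are collected in Section \ref{sec-6}.

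\section{Conserved quantities and existence of the black soliton}\label{sec-2}

By (\ref{H}), the function $\xi^2+\widehat W(\xi)$ has a positive lower bound. Hence
\begin{equation}\label{gap}
\|f\|\leq C\left(\|f'\|+\|f\|_W\right),\qquad f\in H^1(\R).
\end{equation}
Taking $f=1-|u|^2$ with $u\in\cE$, we get
\[
\|f\|_{L^\infty}^2\leq\|f\|_{H^1}^2\leq C(1+\|u\|_{L^\infty}^2)E(u)\leq C(2+\|f\|_{L^\infty})E(u).
\]
Thus
\begin{equation}\label{bound}
\|u\|_{L^\infty}+\|1-|u|^2\|_{H^1}\ \text{ is bounded in terms of } E(u).
\end{equation}

We use the untwisted momentum of \cite{BGSS}. Given $u\in\cE$, choose $x_-<x_+$ such that all zeros of $u$ lie in $(x_-,x_+)$, and define $P(u)\in\R/2\pi\mathbb{Z}$ by
\begin{equation}\label{P}
P(u)=\int_{x_-}^{x_+}\Im(\bar uu')\,dx+\int_{\R\setminus[x_-,x_+]}(|u|^2-1)\Im\frac{u'}u\,dx-\arg\frac{-u(x_+)}{u(x_-)}.
\end{equation}
The derivatives of the right side in $x_\pm$ vanish. So $P$ is well defined, and it is invariant under translations and phase rotations. The next lemma is a variant of results in \cite{dL,dLM}.

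\begin{lemma}\label{lem-cauchy}
For every $u_0\in\cE$, equation (\ref{nls}) has a unique solution $u\in u_0+C(\R,H^1)$ with $u(0)=u_0$. The quantities $E(u(t))$ and $P(u(t))$ are constant.
\end{lemma}

\begin{proof}
Let $\phi$ be a mollification of $u_0$. Then $u_0-\phi\in H^1$, and both $\phi'$ and $1-|\phi|^2$ lie in every $H^s$. The equation for $v=u-\phi$ is a semilinear Schr\"odinger equation whose nonlinearity is a continuous polynomial map on each of the algebras $H^1$ and $H^3$. The contraction principle gives local well-posedness in $H^1$, with persistence of $H^3$ regularity. Letting $x_\pm\to\pm\infty$ in (\ref{P}) shows that
\[
P(\phi+v)=P(\phi)+\Im\int_\R(\bar vv'+2\bar v\phi')\,dx .
\]
For $H^3$ solutions, differentiation gives $\frac d{dt}E=0$ and, with $f=1-|u|^2$,
\[
\frac{dP}{dt}=2\Im\int_\R\bar u_tu_x\,dx=(W*f,f_x)=0 .
\]
Both laws extend to $H^1$ solutions by density. By (\ref{bound}), the nonlinear term of (\ref{nls}) stays bounded in $H^1$. Duhamel's formula then excludes blow-up of $\|v\|_{H^1}$.
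\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Take a minimizing sequence for $E$ in $\cE_0=\{u\in\cE:u(0)=0\}$. By (\ref{bound}), a subsequence converges locally uniformly, while $u_n'$ and $1-|u_n|^2$ converge weakly in $L^2$. By lower semicontinuity the limit is a minimizer, and so is its modulus $f$. On each half-line,
\begin{equation}\label{EL}
f''+\theta f=0,\qquad \theta=W*(1-f^2)\in H^1(\R).
\end{equation}
Uniqueness for this linear equation excludes double zeros. Hence $f>0$ for $x\neq0$, the one-sided derivatives at $0$ are nonzero, and $g:=f'/f=1/x+O(x)$ near $0$.

We now split the energy as in \cite{LM}. For $u\in\cE$ put $\zeta=|u|^2-f^2$. Since $g'=-\theta-g^2$, we have
\begin{align}
E(u)-E(f)&=\int_\R\left(|u'|^2-f'^2-\theta\zeta\right)dx+\tfrac12\|\zeta\|_W^2,\label{diff}\\
|u'|^2-f'^2-\theta\zeta&=|u'-gu|^2+(g\zeta)',\qquad x\neq0.\label{point}
\end{align}
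The product $g\zeta$ vanishes at infinity. If $u(0)=0$, then $|u|^2=o(|x|)$, so it also vanishes at the origin. Therefore
\begin{equation}\label{split}
E(u)-E(f)=\|u'-gu\|^2+\tfrac12\|\zeta\|_W^2,\qquad u\in\cE_0 .
\end{equation}
For any minimizer $u$, the ratio $u/f$ is thus constant on each half-line. The constants have modulus one, so $|u|=f$. Applying this to $f(-x)$ shows that $f$ is even. Then $\varphi=\operatorname{sgn}(x)f$ is $C^2$ and solves the stationary equation on $\R$.

Conversely, let a stationary solution in $\cE$ have its only zero at $0$. It solves a linear equation with a real potential and vanishes at a point, so it is real up to a constant phase. Its modulus satisfies (\ref{EL}) on both half-lines. Hence it satisfies (\ref{split}) and is a minimizer. The solution is therefore $e^{i\vartheta}\varphi$.
\end{proof}

\section{Orbital stability of the black soliton}\label{sec-3}

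From now on we write
\[
\eta=1-\varphi^2,\qquad\theta=W*\eta,\qquad Y=\frac\eta\varphi,\qquad
\cD u=u'-\frac{\varphi'}\varphi u=\varphi\left(\frac u\varphi\right)' .
\]
Then $\varphi'\in H^2$, and near the origin both $\varphi'/\varphi$ and $aY$ equal $1/x+O(x)$. We set $I=[-1,1]$ and $I^c=\R\setminus I$. For $x\neq0$,
\begin{equation}\label{YD}
Y\,\cD V=\eta\left(\frac V\varphi\right)'=(YV)'+2\varphi'V .
\end{equation}
If $V$ is bounded and $V'\in L^2$, the left side is integrable on $I^c$ and $YV\to0$ at infinity. So the improper integral
\[
\Lambda(V):=\int_\R\varphi'V\,dx
\]
converges. Note that $\Lambda(|\varphi|)=1$. The proof of Theorem \ref{thm-crit} rests on the following exact identities.

\begin{lemma}\label{lem-id}
Let $u\in\cE$ satisfy $u(0)=ib$ with $b\in\R$, and put $V=\Im u$ and $\zeta=|u|^2-\varphi^2$. Then $r:=\cD u+iabY$ belongs to $L^2$, and
\begin{equation}\label{id}
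E(u)-E(\varphi)=\|r\|^2+\tfrac12\|\zeta\|_W^2-a^2Jb^2-4ab\,\Lambda(V).
\end{equation}
Similarly, for every real $V\in H^1$ with $V(0)=b$,
\begin{equation}\label{id-lin}
\langle L_-V,V\rangle=\|\cD V+abY\|^2-a^2Jb^2-4ab\,\Lambda(V).
\end{equation}
\end{lemma}

\begin{proof}
Near the origin, $r=\cD(u-ib)+O(x)$ is square integrable by Hardy's inequality. At infinity it is square integrable because $u$ is bounded and $u',\varphi',\eta\in L^2$. By (\ref{point}) and (\ref{YD}),
\[
|u'|^2-\varphi'^2-\theta\zeta=|r|^2-a^2b^2Y^2-4ab\,\varphi'V+B',\qquad
B:=\frac{\varphi'}\varphi\zeta-2abYV .
\]
The function $B$ vanishes at infinity, and
\[
B(x)=\frac{|u-ib|^2-b^2}x+O(x)=-\frac{b^2}x+o(1)\qquad\text{as } x\to0 .
\]
Hence $\int_{|x|>\varepsilon}B'\,dx=b^2\int_{|x|>\varepsilon}x^{-2}dx+o(1)$. Integrating over $|x|>\varepsilon$, letting $\varepsilon\to0$, and using (\ref{diff}) gives (\ref{id}). The same computation gives (\ref{id-lin}), starting from $V'^2-\theta V^2=(\cD V)^2+(\varphi'V^2/\varphi)'$.
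\end{proof}

As in \cite{GS}, the momentum is used to control the indefinite term $b\Lambda(V)$. On $I^c$ we put $w=u/\varphi$, and we define
\[
N(u)=\|u-\varphi\|_{H^1(I)}+\|w'\|_{L^2(I^c)}+\|\zeta\| .
\]
Suppose that $d(u)\to0$. Then $u\to\varphi$ in $H^1_{\rm loc}$. By (\ref{bound}), $\zeta$ is bounded in $H^1$, so $\zeta\to0$ uniformly and eventually $\frac12\leq|w|\leq2$. Since $w\to1$ locally uniformly, dominated convergence gives
\begin{equation}\label{dom}
\|\varphi'(w-1)\|_{L^2(I^c)}+\|\eta(w-1)\|_{L^2(I^c)}\to0 .
\end{equation}
The relation $u'-\varphi'=\varphi w'+\varphi'(w-1)$ now shows that $N(u)\to0$. Conversely, if $N(u)\to0$ and $|w|\leq2$, then again $w\to1$ locally uniformly, and the same relation gives $d(u)\to0$.

\begin{lemma}\label{lem-P}
Represent $P(u)$ in $(-\pi,\pi]$. Then $P(u)=-2\Lambda(\Im u)+o(1)N(u)$ and $P(u)=o(1)$ as $d(u)\to0$.
\end{lemma}

\begin{proof}
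Take $x_\pm=\pm1$ in (\ref{P}), use the principal argument, and put $V=\Im u$. The first term is
\[
\int_I(\varphi V'-\varphi'V)\,dx+O(N^2)=\big[\varphi V\big]_{-1}^1-2\int_I\varphi'V\,dx+O(N^2).
\]
The second term is $\int_{I^c}(\zeta-\eta)\Im(w'/w)\,dx$. By (\ref{dom}) and (\ref{YD}), it equals
\[
-\int_{I^c}\eta\,\Im w'\,dx+o(1)N=\big[YV\big]_{-1}^1-2\int_{I^c}\varphi'V\,dx+o(1)N .
\]
The third term is $-[\arg w]_{-1}^1=-[V/\varphi]_{-1}^1+O(N^2)$. Each term is $O(N)$, and the boundary values cancel because $\varphi+Y=1/\varphi$.
\end{proof}

\begin{lemma}\label{lem-coer}
Let $d(u)$ be sufficiently small, and suppose that
\begin{equation}\label{norm}
\Re u(0)=0,\qquad\Im u(1)=\Im u(-1).
\end{equation}
Then, in the notation of Lemma \ref{lem-id},
\[
N(u)\leq CK,\qquad K:=\|r\|+\|\zeta\|_W+|b|+|\Lambda(V)| .
\]
\end{lemma}

\begin{proof}
On $I^c$ we have $\varphi w'=r-iabY$, so $\|w'\|_{L^2(I^c)}\leq CK$. For $\pm x\in[0,1]$ put
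\[
v=u-ib(1-|x|)-w(\pm1)\varphi .
\]
Then $v(0)=v(\pm1)=0$. Since $aY+\cD(1-|x|)$ is bounded on $I$, we have $\|\cD v\|_{L^2(I)}\leq CK$. The function $q=v/\varphi$ vanishes at $\pm1$, so Hardy's inequality gives
\[
\int_I|q|^2dx\leq4\int_Ix^2|q'|^2dx\leq C\|\cD v\|_{L^2(I)}^2 .
\]
As $v'=\cD v+\varphi'q$, we obtain
\begin{equation}\label{inner}
\|u-w(\pm1)\varphi\|_{H^1(I)}\leq CK,
\end{equation}
where the sign is that of $x$.

Next we estimate the moduli. Let $z=|w|^2-1=\zeta/\varphi^2$ on $I^c$, and let $M=\sup_{I^c}|z|$. Then
\[
M^2\leq2\|z\|_{L^2(I^c)}\|z'\|_{L^2(I^c)}\leq CK\|\zeta\| .
\]
Using $\zeta=\varphi^2z$ on $I^c$ and (\ref{inner}) on $I$, we get $\|\zeta'\|\leq C(K+M)$. By (\ref{gap}), $\|\zeta\|\leq CK+C(K\|\zeta\|)^{1/2}$. Hence $\|\zeta\|+M\leq CK$.

It remains to estimate the phases. By (\ref{norm}), $\Im w(\pm1)=\pm\omega$ for some real $\omega$. The function $\tilde V=V-\omega|\varphi|$ vanishes at $\pm1$ and is $O(K)$ on $I$ by (\ref{inner}). By (\ref{YD}),
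\[
\Lambda(V)-\omega=\Lambda(\tilde V)=\int_I\varphi'\tilde V\,dx+\frac12\int_{I^c}\eta\,\Im w'\,dx=O(K).
\]
Thus $|\omega|\leq CK$. Since $w(\pm1)$ is close to $1$ and $M\leq CK$, it follows that $|w(\pm1)-1|\leq CK$. Together with (\ref{inner}), this gives $\|u-\varphi\|_{H^1(I)}\leq CK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}(i)]
Let $J<0$, let $u$ satisfy (\ref{norm}), and let $d(u)$ be small. Identity (\ref{id}) and Young's inequality give $K^2\leq C\left(|E(u)-E(\varphi)|+\Lambda(V)^2\right)$. By Lemmas \ref{lem-P} and \ref{lem-coer}, after absorbing the term $o(1)N^2$,
\begin{equation}\label{lyap}
N(u)^2\leq C\left(|E(u)-E(\varphi)|+P(u)^2\right).
\end{equation}

Conditions (\ref{norm}) can be arranged for any $u$ with small $d(u)$. Indeed, for $|s|\leq1$ put $\vartheta(s)=-\arg\left(u(s+1)-u(s-1)\right)$. This function is continuous, and it tends to $0$ uniformly as $d(u)\to0$. The function $\Re(e^{i\vartheta(s)}u(s))$ tends uniformly to $\varphi(s)$, so it has a zero $s=o(1)$. Then $\tilde u=e^{i\vartheta(s)}u(\cdot+s)$ satisfies (\ref{norm}), and $d(\tilde u)=o(1)$.

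Consequently, (\ref{lyap}) yields $\varepsilon_0>0$ with the following property: if $d_*(u_n)\leq\varepsilon_0$, $E(u_n)\to E(\varphi)$, and $P(u_n)\to0$, then $d_*(u_n)\to0$. Suppose that stability fails. Since $t\mapsto d_*(u(t))$ is continuous, there are $\varepsilon\in(0,\varepsilon_0]$, solutions $u_n$, and times $t_n$ with $d_*(u_n(0))\to0$ and $d_*(u_n(t_n))=\varepsilon$. By Lemmas \ref{lem-cauchy} and \ref{lem-P}, $E(u_n(t_n))\to E(\varphi)$ and $P(u_n(t_n))\to0$. This is a contradiction.
\end{proof}

\section{Spectral and orbital instability of the black soliton}\label{sec-4}

Let $X=\{V\in L^2:\ (V,\varphi')=0\}$. We reduce (\ref{spec}) to a constrained Rayleigh quotient on $X$, as is done for other black solitons in \cite{DG,PP}. This requires one lemma for each of the operators $L_\pm$.

\begin{lemma}\label{lem-plus}
We have $L_+\varphi'=0$, and $\langle L_+U,U\rangle\geq c\|U\|_{H^1}^2$ for all $U\in H^1\cap X$.
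\end{lemma}

\begin{proof}
The first claim follows by differentiating $\varphi''+\theta\varphi=0$. The function $U_0=U-U(0)\varphi'/a$ vanishes at $0$, so (\ref{id-lin}) gives
\[
\langle L_+U,U\rangle=\langle L_+U_0,U_0\rangle=\|\cD U_0\|^2+2\|\varphi U_0\|_W^2=:K^2 .
\]
Put $q=U_0/\varphi$, $\zeta=\varphi^2q$, and $M=\sup_{I^c}|q|$. As in Lemma \ref{lem-coer}, we have $M^2\leq CK\|\zeta\|$ and $\|U_0\|_{H^1(I)}+\|\zeta'\|\leq C(K+M)$. By (\ref{gap}), $\|\zeta\|_{H^1}+M\leq CK$, and so $\|U_0\|_{H^1}\leq CK$. Finally, $U$ is the orthogonal projection of $U_0$ onto $X$, and this projection is bounded on $H^1$.
\end{proof}

\begin{lemma}\label{lem-minus}
The form $\langle L_-V,V\rangle$ is nonnegative on $H^1\cap X$ if and only if $J\leq0$.
\end{lemma}

\begin{proof}
If $J\leq0$, the claim is immediate from (\ref{id-lin}). Let $J>0$, and fix $R$ such that $\int_{|x|>R}Y^2dx<J$. Consider even functions given by $V=\varphi q$ for $x>0$.

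First take $q'=-a\eta/\varphi^2$ on $(0,R)$ and $q'=0$ on $(R,\infty)$. Then $q-1/(ax)$ is Lipschitz near $0$, so $V\in H^1_{\rm loc}$ and $V(0)=1$. Since $\Lambda(|\varphi|)=1$, the constant of integration can be chosen so that $\Lambda(V)=0$. Moreover, $\|\cD V+aY\|^2<a^2J$.

Now let $q$ pass linearly to zero on $[R,R+L]$, and set $q=0$ beyond this interval. The new $V$ belongs to $H^1$. The change in $\cD V$ is $O(L^{-1/2})$ in $L^2$, and by (\ref{YD}) the change in $\Lambda(V)$ is also $O(L^{-1/2})$. We restore the constraint by subtracting $\Lambda(V)V_1$, where $V_1\in C_c^\infty(0,\infty)$ is fixed and $\Lambda(V_1)=1$. For large $L$, identity (\ref{id-lin}) with $b=1$ gives $\langle L_-V,V\rangle<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}(ii)]
By Lemma \ref{lem-plus}, $L_+^{-1}$ is bounded and positive on $X$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{interp}
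\|V\|^2\leq C\|V\|_{H^1}(L_+^{-1}V,V)^{1/2},\qquad V\in H^1\cap X .
\end{equation}
If $(U,V)$ is an eigenfunction of (\ref{spec}) with $\lambda\neq0$, then $V\neq0$, $V$ is orthogonal to $\varphi'$, and $U+\lambda L_+^{-1}V$ is a multiple of $\varphi'$. Hence $\langle L_-V,V\rangle=-\lambda^2(L_+^{-1}V,V)$. For $J\leq0$, Lemma \ref{lem-minus} forces $\lambda\in i\R$.

For $J>0$ the infimum
\begin{equation}\label{ray}
-\lambda^2:=\inf\left\{\langle L_-V,V\rangle:\ V\in H^1\cap X,\ (L_+^{-1}V,V)=1\right\}
\end{equation}
is negative. Competitors with $\langle L_-V,V\rangle<0$ satisfy $\|V\|_{H^1}\leq C\|V\|$, so they are bounded in $H^1$ by (\ref{interp}). In particular, the infimum is finite, and we take $\lambda>0$. Since $\theta$ vanishes at infinity, a weak limit $V$ of a minimizing sequence satisfies $\langle L_-V,V\rangle\leq-\lambda^2$ and $(L_+^{-1}V,V)\leq1$. By homogeneity it is a minimizer. Thus $L_-V+\lambda^2L_+^{-1}V=\nu\varphi'$ for some $\nu\in\R$. Setting $U=-\lambda L_+^{-1}V+\nu\varphi'/\lambda$ gives a solution of (\ref{spec}).
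\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}(iii)]
We identify $v=u-\varphi$ with the real pair $(U,V)$ and write (\ref{nls}) as $v_t=\cA v+\cN(v)$, where
\[
\cA(U,V)=(L_-V,-L_+U),\qquad
\cN(v)=-i\left[\varphi\,W*|v|^2+v\,W*(2\varphi U+|v|^2)\right].
\]
The map $\cN$ is a sum of bounded quadratic and cubic maps on $H^1$. We view $\cA$ as an operator in $H^1$ with domain $H^3$.

Let $\lambda$ be given by (\ref{ray}). We claim that every $\mu>\lambda$ lies in the resolvent set of $\cA$. Consider the system
\[
\mu U-L_-V=F,\qquad\mu V+L_+U=G,\qquad F,G\in H^1 .
\]
The second equation fixes the component of $V$ along $\varphi'$ and gives $U=L_+^{-1}(G-\mu V)+c_1\varphi'$. The projection of the first equation onto $X$ is then an equation for the remaining part of $V$, with the quadratic form of $L_-+\mu^2L_+^{-1}$. On $H^1\cap X$ this form is at least $(\mu^2-\lambda^2)(L_+^{-1}V,V)$. By (\ref{interp}) it is also at least $\frac12\|V\|_{H^1}^2-C(L_+^{-1}V,V)$. So it is coercive, and $V$ is uniquely determined. The component of the first equation along $\varphi'$ fixes $c_1$, and the system itself gives $U,V\in H^3$. This proves the claim.

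Since $\cA$ is a bounded perturbation of a skew-adjoint operator, its resolvent tends to zero as $\mu\to\infty$. Therefore the operators $(k\lambda-\cA)^{-1}$, $k\geq2$, are uniformly bounded on $H^1$.

We look for a solution of the form $v(t)=\sum_{k\geq1}e^{k\lambda t}v_k$ with $\sum_k\|v_k\|_{H^1}<\infty$. Let $v_1$ be a small nonzero real eigenfunction for $\lambda$, and expand $\cN(v)=\sum_{k\geq2}e^{k\lambda t}\cN_k$. We need
\[
v_k=(k\lambda-\cA)^{-1}\cN_k,\qquad k\geq2 .
\]
The right side is a contraction on a small ball of $\ell^1(H^1)$. Its fixed point gives a nonstationary solution $u=\varphi+v$ for $t<0$, with $d_*(u(t))\to0$ as $t\to-\infty$.

Finally, $d_*(u(-1))>0$. Otherwise the translations in a minimizing sequence for $d_*$ would be bounded, because $\eta\neq0$. Then $u(-1)$ would lie on the orbit of $\varphi$, and $u$ would be stationary. The initial data $u(-n)$, $n\to\infty$, thus violate orbital stability.
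\end{proof}

\section{The exponential response}\label{sec-5}

Let $W$ be given by (\ref{exp}), and put $\alpha=1-\kappa$ and $\beta=\sigma^2$. The even function $n=\frac1{2\sigma}e^{-|\cdot|/\sigma}*\eta$ belongs to $H^3$ and satisfies $n<1$. The profile solves
\begin{equation}\label{ode}
\varphi''=-\theta\varphi,\qquad\beta n''=n-\eta,\qquad\theta=\kappa\eta+\alpha n .
\end{equation}
This system has the first integral
\begin{equation}\label{first}
2\varphi'^2=\eta^2+\alpha\left[\beta n'^2-(n-\eta)^2\right].
\end{equation}
Indeed, both sides have derivative $2\theta\eta'$ and vanish at infinity. In particular,
\begin{equation}\label{slope}
2a^2=1-\alpha\left(1-n(0)\right)^2 .
\end{equation}

In the next three lemmas we assume $0\leq\kappa<1$ and work on $x>0$. The main tool is a pair of Lyapunov functions for (\ref{ode}).

\begin{lemma}\label{lem-H}
Let $h=1-\varphi$ and
\[
H_1=\varphi'Y-\alpha\beta nn',\qquad
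H_2=\beta\left(\theta\varphi'+\alpha n'h\right)+\frac{\varphi'h}\varphi .
\]
Then for every $x>0$,
\begin{align}
H_1(x)&=\int_x^\infty\left[\varphi'^2(1+\varphi^{-2})+\kappa\eta^2+\alpha n^2+\alpha\beta n'^2\right]dy>0,\label{H1}\\
H_2(x)&=\int_x^\infty\left[\eta h+\beta\varphi(\theta^2+2\kappa\varphi'^2)+\varphi'^2\varphi^{-2}\right]dy>0.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Both functions vanish at infinity. From (\ref{ode}) we compute
\begin{equation}\label{aux}
(\varphi'Y)'=-\theta\eta-\varphi'^2(1+\varphi^{-2}),\qquad
(\beta nn')'=\beta n'^2+n(n-\eta),
\end{equation}
which gives the identity in (\ref{H1}). Since $\theta'-\alpha n'=-2\kappa\varphi\varphi'$ and $\alpha\beta n''=\theta-\eta$, we also have
\[
\beta(\theta\varphi'+\alpha n'h)'=-\beta\varphi(\theta^2+2\kappa\varphi'^2)+(\theta-\eta)h,\qquad
\left(\frac{\varphi'h}\varphi\right)'=-\theta h-\frac{\varphi'^2}{\varphi^2},
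\]
which gives the identity in (\ref{H2}). All terms in the integrands are nonnegative, as $\eta h=(1+\varphi)h^2$. If $\varphi'$ vanished on a half-line, then $(\varphi,n)=(1,0)$ there, and hence everywhere by uniqueness for (\ref{ode}). So the inequalities are strict.
\end{proof}

Let $x_1\in(0,\infty]$ be the first positive zero of $\eta$, with $x_1=\infty$ if there is none. We estimate the core $(0,x_1)$ and the tail $(x_1,\infty)$ separately.

\begin{lemma}\label{lem-core}
On $(0,x_1)$, the functions $n$ and $\theta$ are positive and decreasing, and $\varphi'\geq a\eta$. If $x_1<\infty$, then $n(x_1)>0$ and $\varphi'(x_1)>0$.
\end{lemma}

\begin{proof}
Let $(0,y)$ be the maximal subinterval of $(0,x_1)$ starting at $0$ on which $\varphi'>0$. On it, $\psi=n'$ satisfies $\beta\psi''=\psi-\eta'>\psi$, with $\psi(0)=0$ and $\beta\psi'(0)=n(0)-1<0$. Suppose that $\psi$ has a first zero $y_0\in(0,y)$. Then $\psi'(y_0)\geq0$, so $\psi$ and $\psi'$ are positive and increasing on $(y_0,y)$. This forces $y<\infty$, $n'(y)>0$, and $n(y)=\eta(y)+\beta\psi'(y)>0$. Since $\varphi'\eta=0$ at $y$, we get $H_1(y)<0$, which is impossible. Hence $n'<0$ on $(0,y)$.

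If $y<x_1$, then $\varphi'(y)=0$ and $H_2(y)=\alpha\beta n'h\leq0$, which is again impossible. So $y=x_1$. If $x_1=\infty$, then $n$ decreases to $0$ and is positive. If $x_1<\infty$, then $0<H_2(x_1)=\alpha\beta n(x_1)\varphi'(x_1)$ with $\varphi'(x_1)\geq0$, so both factors are positive. In either case, $n$ and $\theta$ are positive and decreasing on $(0,x_1)$.

It remains to bound $\Phi=\varphi'^2/\eta^2$ from below. We have $\Phi(0)=a^2$, and $a^2\leq\frac12$ by (\ref{slope}). By (\ref{first}),
\[
\Phi'=\frac{|\eta'|}{\eta^3}\left(2\varphi'^2-\theta\eta\right)
=\frac{\alpha|\eta'|}{\eta^3}\left[\beta n'^2-n(n-\eta)\right].
\]
If $\Phi$ drops below $a^2$, there is a point $y_1$ where $\Phi<\frac12$ and $\Phi'<0$. At this point $n>\eta$, and $G:=2\varphi'^2-\eta^2$ is negative. By (\ref{first}), $n-\eta$ cannot vanish while $G<0$. Also $G'=2\alpha(n-\eta)\eta'<0$ while $n>\eta$. Hence $G\leq G(y_1)<0$ on $(y_1,x_1)$. But the limit of $G$ at $x_1$ is nonnegative, a contradiction.
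\end{proof}

\begin{lemma}\label{lem-tail}
If $x_1<\infty$, then $\displaystyle\int_{x_1}^\infty Y^2dx\leq\frac{16}{9a}$.
\end{lemma}

\begin{proof}
Put $p=\varphi'(x_1)>0$, $\tau=\theta(x_1)=\alpha n(x_1)>0$, and $m=\int_0^{x_1}\eta\,dx$. On the core we have $\varphi'\geq a\eta$, and
\[
\varphi'(x)^2=p^2+\int_x^{x_1}\theta|\eta'|\,dy\geq p^2+\tau\eta(x).
\]
Writing $m=\int_0^1(1-\varphi^2)\,d\varphi/\varphi'$, we obtain
\begin{equation}\label{m}
m\leq\frac1a,\qquad mp\leq\frac23,\qquad\tau m^2\leq\frac{\pi^2}{16}.
\end{equation}

\emph{Step 1: the first overshoot.} Let $(x_1,x_2)$ be the maximal interval on which $\theta>0$ and $\varphi'>0$. It is bounded because $\varphi\to1$. On it we have $0<\varphi'\leq p$, $\eta<0$, and $\alpha n=\theta-\kappa\eta>0$. Put $k=\varphi(x_2)-1>0$. Since $|\eta|\geq2(\varphi-1)$,
\begin{equation}\label{m2}
m_2:=\int_{x_1}^{x_2}|\eta|\,dx\geq\frac{k^2}p\geq\frac32mk^2 .
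\end{equation}
Since $n>0$ on $(0,x_2)$, we also have $-\beta n'(x_2)=\int_0^{x_2}(\eta-n)\,dx\leq m-m_2$. At $x_2$ we have $\theta\varphi'=0$, $\varphi'\geq0$, and $h=-k$. Hence $0<H_2(x_2)\leq\alpha k(m-m_2)$. By (\ref{H2}), (\ref{m2}), and $\alpha\leq1$,
\begin{equation}\label{T}
T:=\int_{x_2}^\infty\eta h\,dx\leq k(m-m_2)\leq mk\left(1-\tfrac32k^2\right)\leq\frac{2\sqrt2}9\,m .
\end{equation}

\emph{Step 2: the gradient in the tail.} Put
\[
F=\int_{x_1}^\infty\varphi'^2(1+\varphi^{-2})\,dx,\qquad
D=\int_{x_1}^\infty\left(\kappa\eta^2+\alpha n^2+\alpha\beta n'^2\right)dx .
\]
As $-\beta n'(x_1)\leq m$, identity (\ref{H1}) gives $F+D=H_1(x_1)\leq\tau m$. The first identity in (\ref{aux}) gives $\int_{x_1}^\infty\theta\eta\,dx=-F$. The first integral (\ref{first}) can be rewritten as
\[
2\varphi'^2-2\theta\eta=\alpha\beta n'^2-\alpha n^2-\kappa\eta^2 .
\]
Integrating it over the tail yields $2F\leq D$. Therefore $F\leq\tau m/3$.

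\emph{Step 3: the depth of later dips.} Suppose that $\varphi$ takes a value $1-j$ with $j>0$ somewhere in $(x_2,\infty)$. Since $\varphi(x_2)>1$ and $\varphi\to1$, the interval $(1-j,1)$ is crossed at least twice. For $0<\varphi<1$,
\[
\eta h(1+\varphi^{-2})=h^2\left(1+\varphi+\varphi^{-1}+\varphi^{-2}\right)\geq4h^2 .
\]
The Cauchy--Schwarz inequality gives $\sqrt{TF}\geq2\int_0^j2h\,dh=2j^2$. By (\ref{m}), (\ref{T}), and Step 2,
\[
j^4\leq\frac14\cdot\frac{2\sqrt2}{27}\,\tau m^2\leq\frac{\sqrt2\,\pi^2}{864}<0.0162<\left(\frac5{14}\right)^4 .
\]
Thus $\varphi>\frac9{14}$ on $(x_2,\infty)$, and there $(1+\varphi)/\varphi^2<\frac{322}{81}<4$.

\emph{Step 4: conclusion.} We have $Y^2=\eta h(1+\varphi)/\varphi^2$. Hence $Y^2\leq2k|\eta|$ on $(x_1,x_2)$, and $Y^2\leq4\eta h$ on $(x_2,\infty)$. By (\ref{m2}) and (\ref{T}),
\[
\int_{x_1}^\infty Y^2dx\leq2km_2+4k(m-m_2)\leq m\left(4k-3k^3\right)\leq\frac{16}9\,m .
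\]
The first bound in (\ref{m}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}(i)]
For $\kappa=1$ the equation is (\ref{local}), and $J=-4/a$. Let $\kappa<1$. By Lemma \ref{lem-core},
\[
\int_\varepsilon^{x_1}Y^2dx\leq\frac1a\int_{\varphi(\varepsilon)}^1\frac{1-s^2}{s^2}\,ds
=\frac1{a^2\varepsilon}-\frac2a+O(\varepsilon).
\]
Adding the bound of Lemma \ref{lem-tail} when $x_1<\infty$, we get
\[
\frac J2=\lim_{\varepsilon\to0}\left(\int_\varepsilon^\infty Y^2dx-\frac1{a^2\varepsilon}\right)
\leq-\frac2a+\frac{16}{9a}=-\frac2{9a}.
\]
Stability follows from Theorem \ref{thm-crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}(ii)]
Fix $\sigma\in(0,1]$, and let $\gamma=\kappa-1$ be large. We have
\begin{align}
\|\eta\|_W^2&=\|\eta\|^2+\frac\gamma{4\sigma}\iint e^{-|x-y|/\sigma}|\eta(x)-\eta(y)|^2\,dx\,dy\label{W1}\\
&=\|\eta\|^2+\gamma\|\eta-n\|^2+\gamma\sigma^2\|n'\|^2 .\label{W2}
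\end{align}
By (\ref{W1}), replacing $|\varphi|$ with $\min(|\varphi|,1)$ does not increase the energy. Theorem \ref{thm-exist} then gives $0\leq\eta\leq1$.

We first show that the soliton is wide. Since $\widehat W\leq1+\gamma\xi^2$, the test function $\tanh(x/\sqrt\gamma)$ gives
\[
E(\varphi)\leq\frac65\sqrt\gamma+\frac4{3\sqrt\gamma}.
\]
Let $M=\max n\in(0,1)$. By (\ref{W2}),
\[
E(\varphi)\geq\int_\R\left[\varphi'^2+\frac\gamma2(\eta-M)_+^2\right]dx
\geq\sqrt{2\gamma}\int_{-1}^1(1-M-s^2)_+\,ds=\frac{4\sqrt{2\gamma}}3(1-M)^{3/2}.
\]
As $\frac{4\sqrt2}3\left(\frac45\right)^{3/2}>\frac65$, we have $M\geq\frac15$ for large $\gamma$. On the other hand,
\[
M^2\leq\|n\|\,\|n'\|\leq\|\eta\|\left(\frac{2E(\varphi)}{\gamma\sigma^2}\right)^{1/2}.
\]
Therefore $\|\eta\|^2\geq c\sigma^2\sqrt\gamma$.

Next we bound the singular part of $J$. By (\ref{slope}) with $\alpha=-\gamma$, we have $a^2\geq\frac12$. Moreover $\theta=\eta+\gamma(\eta-n)\geq-\gamma\varphi^2$, so $\varphi''\leq\gamma\varphi^3$ for $x>0$. Put $\ell=(\gamma a^2)^{-1/4}$. As long as $\varphi\leq2ax$, two integrations give $\varphi\leq ax\left(1+\frac25x^4\ell^{-4}\right)$. By continuity this bound holds on all of $(0,\ell]$. Hence
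\[
Y^2\geq\frac1{\varphi^2}-2\geq\frac1{a^2x^2}-\frac{x^2}{a^2\ell^4}-2\qquad\text{on }(0,\ell].
\]
Using $Y^2\geq\eta^2$ on $(\ell,\infty)$, we conclude that
\[
\frac J2\geq\frac12\|\eta\|^2-\frac4{3a^2\ell}-3\ell\geq\frac c2\sigma^2\gamma^{1/2}-C\gamma^{1/4}.
\]
The right side is positive for large $\gamma$, and Theorem \ref{thm-crit} applies.
\end{proof}

\section{Discussion}\label{sec-6}

For every response satisfying (\ref{H}), the sign of the integral (\ref{J}) decides spectral stability of the black soliton, and it decides orbital stability whenever $J\neq0$. For the exponential response with $0\leq\kappa\leq1$, the bound $aJ\leq-\frac49$ holds uniformly in $\sigma$. No degree of nonlocality can therefore destabilize the black soliton in this model. A strong local repulsion competing with a nonlocal attraction can.

Several questions remain. We have not decided orbital stability when $J=0$, nor shown that $J$ changes sign only once as $\kappa$ increases. Theorem \ref{thm-crit} applies to Gaussian and to repulsive dipolar kernels, but the Lyapunov functions of Lemma \ref{lem-H} rely on the system (\ref{ode}), so the sign of $J$ for those kernels needs a different argument. Finally, our results concern zero speed only. It would be interesting to prove stability of the moving dark solitons for (\ref{exp}) in the roton regime, as the computations in \cite{ATF,KT} suggest.

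\end{document}
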